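\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{quesa}{Question A}
\newtheorem*{quesb}{Question B}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\kk}{\Bbbk}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CJ}{\mathcal{J}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Threefolds with small volume and arbitrary genus]
{Threefolds of general type with small volume and arbitrary geometric genus}
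\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu and Zhang found the first three Noether inequalities for $3$-folds of general type with $p_g\ge 11$. We remove the hypothesis on $p_g$ and classify all minimal $3$-folds of general type with $K^3<\frac43p_g-\frac83$. Either $2K^3$ is an integer, or the $3$-fold lies in one of six explicit families. This gives the first eleven Noether inequalities for arbitrary $3$-folds of general type, all of them optimal. When $p_g\ge5$, every $3$-fold in this range is birational to a simple fibration in $(1,2)$-surfaces, and neither $5$ nor $\frac83$ can be improved.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\CC$.

\subsection{Motivation}
For a minimal $3$-fold $X$ of general type, put
$$
\delta(X)=K_X^3-\frac43p_g(X)+\frac{10}3 .
$$
The Noether inequality says that $\delta(X)\ge0$. It is due to M.~Chen \cite{Chen} for $p_g\le4$, to J.~Chen, M.~Chen and C.~Jiang \cite{CCJ} for $p_g\ge11$, and to M.~Chen, Y.~Hu and C.~Jiang \cite{CHJ} in the remaining cases. In \cite[Question 1.6]{CCJ} it is asked whether a second Noether inequality follows the first.

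Y.~Hu and T.~Zhang \cite{HZ} answered this for $p_g\ge11$. In that range the three smallest values of $\delta$ are $0,\frac16,\frac13$, and a $3$-fold with $\delta<\frac23$ is simply connected with $h^1(\CO_X)=h^2(\CO_X)=0$. As they point out, their list of values is false for $p_g=10$, because of an example in \cite{CJL}. This leaves the following problem.

\begin{quesa}
What are the smallest values of $\delta$ when no condition is imposed on $p_g$, and which $3$-folds attain them?
\end{quesa}

S.~Coughlan and R.~Pignatelli \cite{CP} introduced simple fibrations in $(1,2)$-surfaces (see \S\ref{ss:notation}) and conjectured that they account for all $3$-folds of large genus close to the Noether line.

\begin{quesb}[{\cite{Pig}}]
What is the largest $\varepsilon$ such that every $3$-fold of large genus with $\delta<\varepsilon$ is birationally a simple fibration in $(1,2)$-surfaces over $\PP^1$?
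\end{quesb}

The best results we know are those of Coughlan, Hu, Pignatelli and Zhang \cite{CHPZ}. For each $p_g\ge5$ they classify the $3$-folds of least volume. They deduce that $\varepsilon=\frac12$ works for $p_g\ge11$ and that $\varepsilon=\frac1{30}$ works for $p_g\ge5$, and they show by examples that $\varepsilon\le\frac23$.

We answer both questions by describing the whole region $\delta<\frac23$, for every value of $p_g$.

\subsection{Eleven Noether inequalities}

\begin{theorem}\label{thm:main1}
Let $X$ be a minimal $3$-fold of general type with $K_X^3<\frac43p_g(X)-\frac83$. Then either $2K_X^3\in\ZZ$, or $(p_g(X),K_X^3)$ is one of
$$
\Big(4,\frac94\Big),\ \Big(5,\frac{109}{30}\Big),\ \Big(6,\frac{61}{12}\Big),\
\Big(7,\frac{85}{14}\Big),\ \Big(8,\frac{151}{20}\Big),\ \Big(10,\frac{301}{30}\Big).
$$
The eleven smallest values of $\delta$ on the class of all minimal $3$-folds of general type are the following ten, followed by $\frac23$.
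$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccccccc}
\delta&0&\frac1{30}&\frac1{14}&\frac16&\frac{13}{60}&\frac14&\frac3{10}&\frac13&\frac5{12}&\frac12\\ \hline
p_g&3m+1&10&7&3m+2&8&4&5&3m&6&3m+1
\end{array}
$$
The second row lists exactly the genera that occur, with $m\ge1$ arbitrary.
\end{theorem}

Thus the second and third Noether inequalities for arbitrary $3$-folds are $K_X^3\ge\frac43p_g-\frac{33}{10}$ and $K_X^3\ge\frac43p_g-\frac{137}{42}$. The second and third inequalities of \cite{HZ} become the fourth and the eighth.

\subsection{Threefolds below the eleventh Noether line}
For integers $p,e$, let $\mathbb F(p,e)$ be the $\PP(1,1,2,5)$-bundle over $\PP^1$ whose coordinates $x_0,x_1,y,z$ generate line bundles of degrees $1$, $p+1$, $e$ and $p+e+2$. A \emph{$3$-fold of type $(p,e)$} is a hypersurface in $\mathbb F(p,e)$ with canonical singularities and equation
\begin{equation}\label{eq:type}
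z^2=\sum_{i+j+2l=10}a_{jl}\,x_0^ix_1^jy^l,\qquad \deg a_{jl}=(j-2)p+(l-2)(e-2)+2,
\end{equation}
where the $a_{jl}$ are binary forms.

\begin{theorem}\label{thm:main2}
Let $X$ be a minimal $3$-fold of general type with $\delta(X)<\frac23$. Then one of the following holds:
\begin{itemize}
\item[(1)] $(p_g(X),K_X^3)=(3,1)$ or $(4,2)$;
\item[(2)] $X$ is birational to a simple fibration in $(1,2)$-surfaces over $\PP^1$ with nef canonical class, $2K_X^3\in\ZZ$, and $6\delta(X)\in\{0,1,2,3\}$;
\item[(3)] $X$ is birational to a $3$-fold of type
$$
(p,e)=(4,4),\ (5,5),\ (6,6),\ (7,6),\ (8,7)\ \text{ or }\ (10,8),
$$
and then $p_g(X)=p$ and $K_X^3=p+\frac e2-4+\frac2{p(e-2)}$.
\end{itemize}
In every case $X$ is simply connected and $h^1(\CO_X)=h^2(\CO_X)=0$.
\end{theorem}

The canonical models in (1) are the weighted complete intersections determined in \cite{CHJ}. The $3$-folds in (3) are simple fibrations too. So the answer to Question B is $\varepsilon=\frac23$, and it is valid for all $p_g\ge5$. It fails for $p_g=4$ by \cite[\S1.3]{CHPZ}.

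We do not claim the examples in (3) as new. Those with $p=4,7,10$ are in \cite[\S6]{CP}, two of them appeared earlier in \cite{CJL}, and simple fibrations with non-nef canonical class are classified in \cite[\S7.1]{CHPZ}. Their volumes also appear as lower bounds in \cite[Proposition 4.3]{CHJ}. What is new is that nothing else occurs. We do not classify the $3$-folds with $\delta\ge\frac23$.

\subsection{Idea of the proof}
In \S\ref{s:model} we reduce to fibrations in surfaces of volume one, along the lines of \cite{CCJ,CHJ,HZ}.

In \S\ref{s:geometry} we show that a fibration $f$ in $(1,2)$-surfaces is simple unless $K_{X/B}^3\ge\frac43\deg f_*\omega_{X/B}+\frac23$. We work with the relative canonical algebra, as in \cite{CP}, and compare it with Reid's Riemann--Roch formula, which is used for $P_2$ in \cite{HZ}. The new point is that a polynomial of degree $d$ in the generators which becomes divisible by a parameter of the base adds $\frac1d$ to the volume.

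This settles the problem unless $f_*\omega_{X/\PP^1}$ has a trivial summand. In that case the inequality is off by $\frac43$, and for small $p_g$ the canonical class need not be nef. This is the main difficulty, and it occupies \S\ref{s:special}. A Jacobian determinant produces pluricanonical forms of unexpectedly large slope, and a vanishing theorem produces more. The argument works unless the generic fibre has an $E_8$ point, which we exclude by a lemma on plane curves. Singularities of canonical curves on the fibre are combined with vanishing theorems in a related way in \cite{CCZ,CCJ,CHJ,JL}.

\subsection{Notation and conventions}\label{ss:notation}
A minimal $3$-fold is projective, $\QQ$-factorial and terminal, with nef canonical class. An \emph{$(a,b)$-surface} is a surface of general type with volume $a$ and $p_g=b$. A $(1,2)$-surface is simply connected, and its canonical model is a hypersurface $z^2=\varphi(x_0,x_1,y)$ of degree $10$ in $\PP(1,1,2,5)$, where $y^5$ occurs in $\varphi$ \cite{Hor}.

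Let $f\colon X\to B$ be a fibration in $(1,2)$-surfaces over a smooth curve, where $X$ has canonical singularities and $K_X$ is $f$-ample. It is \emph{simple} if, locally on $B$, its relative canonical algebra is $\CO_B[x_0,x_1,y,z]/(z^2-\varphi)$ with the degrees above.

For a surface $F$ of general type, $\nu\colon F\to F_0$ denotes the map to its minimal model. We write $A(v)$ for the log discrepancy of a divisorial valuation $v$, and $\CJ$ for multiplier ideals.

\section{Fibered models of threefolds with small volume}\label{s:model}

\begin{prop}\label{prop:model}
Let $X$ be a minimal $3$-fold of general type with $\delta(X)<\frac23$. Then either $(p_g(X),K_X^3)=(3,1)$ or $(4,2)$, or $X$ is birationally fibered over a curve by $(1,1)$-surfaces or $(1,2)$-surfaces.
\end{prop}

\begin{proof}
Put $p=p_g(X)$. The hypothesis reads $K_X^3<\frac43(p-2)$, so $p\ge3$. Take a resolution $\pi\colon X'\to X$ on which the moving part $|M|$ of the canonical system is free, and let $\Sigma$ be the canonical image. We use \cite[Corollary 2.3]{CCJ}: if $F$ is a smooth irreducible member of a free system and $\pi^*K_X-aF$ is $\QQ$-effective for some $a>0$, then
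\begin{equation}\label{eq:ext}
\pi^*K_X|_F-\frac a{a+1}\nu^*K_{F_0}\quad\text{is $\QQ$-effective.}
\end{equation}

\textbf{Step 1}. Suppose that $\dim\Sigma=1$, and let $F$ be a general fibre of the induced fibration. Then $p_g(F)>0$. If the base is rational, \eqref{eq:ext} gives $K_X^3\ge(p-1)^3p^{-2}K_{F_0}^2$. Otherwise the fibration descends to $X$, and $K_X^3\ge pK_{F_0}^2$. In both cases $K_{F_0}^2=1$, as required.

Assume now that $\dim\Sigma\ge2$. Let $S,S'\in|M|$ be general, let $C$ be a component of $S\cap S'$, and put $\xi=(\pi^*K_X\cdot C)$. We have M.~Chen's inequality (see \cite{Chen})
\begin{equation}\label{eq:xi}
3\xi\ge2g(C)-2 .
\end{equation}
Indeed, for large divisible $m$, Kawamata--Viehweg vanishing shows that the system $|K_{X'}+2M+m\pi^*K_X|$ cuts out the free system $|K_C+m\pi^*K_X|_C|$. Hence $(m+3)\xi\ge 2g(C)-2+m\xi$.

\textbf{Step 2}. Suppose that $\dim\Sigma=3$. Then $K_X^3\ge2p-6$ by \cite[Theorem 2.4]{Kob}, so $p=4$ and $M^3\le\xi\le K_X^3<\frac83$. Thus $X$ is birationally a double cover of $\PP^3$. The branch locus has degree $2g(C)+2\le10$ by \eqref{eq:xi}. Hence $K_X^3\le2=M^3$, and $(p,K_X^3)=(4,2)$.

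\textbf{Step 3}. From now on $\dim\Sigma=2$. Write $M|_S\equiv dC$, so that $d\ge p-2$ and $K_X^3\ge d\xi$. Then $\xi<\frac43$, and $g(C)=2$ by \eqref{eq:xi}. Put $C_0=\nu_*C\subset S_0$. We have $2C_0^2\le (K_{S_0}\cdot C_0)\le2$, and parity forces $C_0^2=0$ and $(K_{S_0}\cdot C_0)=2$. So $\xi\ge1$ by \eqref{eq:ext}.

It follows that $d=p-2$ if $p\le4$. For $p\ge5$ the same follows from the bound $K_X^3\ge\frac23(2d-1)$ in \cite[proof of Proposition 4.2]{CHJ}. Thus $X'\to\Sigma$ has connected fibres and $\Sigma$ has minimal degree.

Suppose that $\Sigma$ is neither a plane nor a smooth quadric. After blowing up $X'$, let $F$ be the pull-back of a general ruling, or of a general line of $\PP^2$ if $\Sigma$ is the Veronese surface. Then $M-2F$ is effective. By \eqref{eq:ext}, $(\nu^*K_{F_0}\cdot C)\le\frac32\xi<2$. Parity and the Hodge index theorem give $K_{F_0}^2=1$. In the Veronese case $K_F\ge3C$ gives $p_g(F)\ge4$, which is absurd. In the other cases $K_F\ge C$, so $F$ is a $(1,2)$-surface.

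\textbf{Step 4}. Suppose that $\Sigma$ is a smooth quadric, so $p=4$. Let $Y$ be a relative minimal model of $X'$ over $\Sigma$. Let $F_1,F_2,T\subset Y$ lie over general lines of the two rulings and over a general conic. These are smooth relatively minimal genus $2$ fibrations over $\PP^1$. Intersecting $T\sim F_1+F_2$ with $K_{Y/\Sigma}^2$ gives
$$
K_T^2+8=(K_{F_1}^2+8)+(K_{F_2}^2+8).
$$
If $F_i$ is not a $(1,2)$-surface, then, as in Step 3, $C$ has canonical degree $2$ on its minimal model. The fibration then descends to that model, so $F_i$ is minimal and $K_{F_i}^2\ge(K_{F_i}\cdot C)=2$. If this happened for both $i$, then $K_{S_0}^2\ge K_T^2\ge12$. By \eqref{eq:ext}, $K_X^3\ge\frac14K_{S_0}^2\ge3$, a contradiction.

\textbf{Step 5}. Suppose that $\Sigma$ is a plane, so $p=3$ and $K_X^3<\frac43$. Choose a general pencil in $|K_X|$, with fixed part $Z_X$. By \cite[Proposition 3.1]{CHJ}, there is a terminal model $\mu\colon W\to X$ on which the pencil is free, with the following property. Let $S$ now denote its general fibre, and write $\mu^*K_X=S+Z$ and $K_W=\mu^*K_X+E$. Then $Z-E\ge\mu^*Z_X$.

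Put $P=\mu^*K_X|_S$ and $H=(Z-E)|_S\ge0$. Then
$$
K_S=(Z+E)|_S,\qquad 2P=K_S+H,\qquad K_X^3\ge P^2\ge\tfrac14\big(K_{S_0}^2+(\nu^*K_{S_0}\cdot H)\big).
$$
A general fibre $C$ of the canonical map is a base curve of the pencil, so $E|_S\ge C$. Thus $(Z+E)|_S=2C+G$ with $G$ integral and $G\ge H$. We get $K_{S_0}^2=4+(\nu^*K_{S_0}\cdot G)$, and so $(\nu^*K_{S_0}\cdot G)\le1$.

Suppose that equality holds. We argue as in \cite[\S3.2]{CHPZ}. There is a curve $D$ with coefficient $1$ in $(Z+E)|_S$ and $(\nu^*K_{S_0}\cdot D)=1$. Let $\lambda\le1$ be its coefficient in $H$. If $\mu(D)$ is a curve, the coefficients of $D$ in $Z|_S$ and $E|_S$ are integers, so $\lambda=1$. Otherwise
$$
0=2(P\cdot D)\ge(1-\lambda)(K_S\cdot D)+\lambda(2p_a(D)-2)\ge1-3\lambda .
$$
In both cases $K_X^3\ge\frac14(5+\frac13)=\frac43$, a contradiction.

So $(\nu^*K_{S_0}\cdot G)=0$. Since $P$ is nef, the Hodge index theorem gives $H=0$ and $2P=\nu^*K_{S_0}$. Then $\mu^*Z_X|_S=0$, which implies $Z_X=0$ by \cite[Lemma 3.5]{CHJ}. Hence $K_X^3=P^2=1$.
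\end{proof}

\section{Geometry of $3$-folds fibered by surfaces of volume one}\label{s:geometry}

\subsection{General setting}
In this section $f\colon X\to B$ is a fibration in $(1,1)$-surfaces or $(1,2)$-surfaces over a smooth projective curve. We assume that $X$ has canonical singularities and that $K=K_{X/B}$ is $f$-ample. Put
$$
\CR_n=f_*\CO_X(nK),\qquad \CR=\bigoplus\CR_n,\qquad \chi=\deg\CR_1,\qquad \kk=\CC(B).
$$
Let $R=\CR\otimes\kk$ be the canonical ring of the generic fibre. It is a weighted complete intersection \cite{Cat,Hor}, the fibre is regular, and $R_2$ has no base points. At a point $q\in B$, we denote a local parameter by $t$.

Let $\{(b_i,r_i)\}$, with $0<b_i\le r_i/2$, be the basket of a terminalisation of $X$. Reid's formula \cite[Corollary 10.3]{Reid}, relative vanishing and Riemann--Roch on $B$ give
\begin{equation}\label{eq:RR}
\deg\CR_n=\tfrac1{12}n(n-1)(2n-1)K^3+(2n-1)\chi+l_n,
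\end{equation}
where $l_n=O(n)$ and
$$
l_2=\sum\frac{b_i(r_i-b_i)}{2r_i},\qquad l_3=5l_2-\sum b_i .
$$
Riemann--Roch on $B$ also gives
\begin{equation}\label{eq:vol}
\vol(X)\ge K^3+6(g(B)-1).
\end{equation}

\subsection{Two key lemmas}

\begin{lemma}\label{lem:sub}
Let $\CS\subset\CR$ be a graded subalgebra which is locally a polynomial ring on three homogeneous generators, with $R$ finite over $\CS\otimes\kk$. Put $c(\CS)=\sum_n\frac1n\deg(\CS_+/\CS_+^2)_n$. Then $K^3\ge c(\CS)$. If $\CS_d$ is not saturated in $\CR_d$, then $K^3\ge c(\CS)+\frac1d$.
\end{lemma}

\begin{proof}
Counting monomials gives $\deg\CS_n=\frac n3c(\CS)\rk\CS_n+O(n^2)$. Since $R$ is Cohen--Macaulay, it is free over $\CS\otimes\kk$, with a basis in degrees $n_j$, say. The basis has poles along a fixed divisor of $B$. As $\rk\CR_n=\frac12n^2+O(n)$, we get
$$
\deg\CR_n\ge\sum_j\deg\CS_{n-n_j}-O(n^2)=\tfrac16c(\CS)n^3-O(n^2).
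$$
By \eqref{eq:RR}, this is the first assertion.

For the second, take $q\in B$ and $g\in\CS_{d,q}\setminus t\CS_{d,q}$ with $g/t\in\CR_q$. Enlarge $\CS$ at $q$ to $\CS'=\CS[g/t]$. Since $\CS_q/t\CS_q$ is a domain, each $g^i\CS_q$ is saturated in $\CS_q$. So $\CS'_n/\CS_n$ has length $\sum_{i\ge1}\rk\CS_{n-id}$. Using $\CS'$ in the estimate above adds $\sum_{i\ge1}\rk\CR_{n-id}=\frac{n^3}{6d}+O(n^2)$.
\end{proof}

\begin{cor}\label{cor:11}
If the fibres are $(1,1)$-surfaces, then $K^3\ge2\chi$.
\end{cor}

\begin{proof}
Here $\rk\CR_2=3$. Take $\CS=\Sym\CR_2$. Then $K^3\ge\frac12\deg\CR_2\ge\frac14K^3+\frac32\chi$.
\end{proof}

From now on the fibres are $(1,2)$-surfaces, so $R=\kk[x_0,x_1,y,z]/(z^2-\varphi)$. We may take $\varphi$ monic in $y$. The involution $z\mapsto-z$ splits $\CR$ as $\CR^+\oplus\CR^-$, and $\CR_5^-$ is the line bundle spanned by $z$.

Let $\omega$ be a rational relative $2$-form. For $g_i=h_i\omega^{n_i}\in R_{n_i}$, define
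$$
J(g_1,g_2,g_3)=\Big(\sum_{\text{cyclic}}n_1h_1\,dh_2\wedge dh_3\Big)\,\omega^{n_1+n_2+n_3}\in R_{n_1+n_2+n_3+1}.
$$
This does not depend on $\omega$, and it is a $\kk$-derivation in each argument. Let $E$ be a fibre component of multiplicity $m$. The $3$-form $(g_1g_2g_3)^{-1}J\wedge dt/t$ is logarithmic, so
\begin{equation}\label{eq:J}
\ord_EJ(g_1,g_2,g_3)\ge\ord_E(g_1g_2g_3)+m-1 .
\end{equation}
Put $\partial=J(x_0,x_1,\cdot\,)$. It kills $x_0$ and $x_1$. The element $\partial y\in R_5$ is non-zero and vanishes on the ramification curve $z=0$. Hence $\partial=z\,\partial/\partial y$ up to a factor in $\kk^*$.

Let $\tau_q$ be the largest integer such that some primitive element of $(\Sym^2\CR_1)_q$ lies in $t^{\tau_q}\CR_{2,q}$. Put $T=\sum\tau_q\,q$ and $\tau=\deg T$.

\begin{lemma}\label{lem:jac}
The derivation $\partial$ defines morphisms $\CR_n\otimes(\det\CR_1)(T)\to\CR_{n+3}$.
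\end{lemma}

\begin{proof}
Let $x_0,x_1$ be a basis of $\CR_{1,q}$, and let $g\in\CR_{n,q}$. We need $\ord_E\partial g\ge m\tau_q$ for each component $E$ over $q$. By \eqref{eq:J} we may assume that $\tau_q\ge1$.

After a change of basis, $Q=x_1^2-ax_0^2\in t^{\tau_q}\CR_q$ for some $a\in\CO_{B,q}$. If $t^2\mid a$, then $\tau_q=1$, because $x_1/t$ is not regular, and we may replace $a$ by $t$. So we may assume that $\ord_qa\le1$. Now
$$
2x_1\partial g=J(x_0,Q,g),\qquad 2ax_0\partial g=J(x_1,Q,g).
$$
Put $d=\ord_Ex_1-\ord_Ex_0$. By \eqref{eq:J},
$$
\ord_E\partial g\ge m\tau_q+\max\{m-1-d,\ d-1\}\ge m\tau_q .\qedhere
$$
\end{proof}

\subsection{The gap for non-simple fibrations}

\begin{theorem}\label{thm:gap}
Either $K^3\ge\frac43\chi+\frac23$, or the following holds. The fibration $f$ is simple, $\CR_2/\Sym^2\CR_1$ is a line bundle of some degree $e$, and
$$
\deg\CR_5^-=\chi+e,\qquad N:=3e-2\chi\ge0,\qquad K^3=\chi+\frac e2=\frac43\chi+\frac N6 .
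$$
\end{theorem}

\begin{proof}
Suppose first that $\tau\ge1$. On $R/(x_0,x_1)=\kk[s^2,s^5]$, the derivation $\partial$ acts as a non-zero multiple of $s^4\,d/ds$. So $x_0,x_1,\partial^my$ is a system of parameters of $R$ for every $m\ge1$. By Lemma \ref{lem:jac}, $\partial^my$ spans a line bundle in $\CR_{3m+2}$ of degree at least $m(\chi+1)-O(1)$. Together with $\CR_1$ it generates an algebra which is not saturated in degree $2$. Letting $m\to\infty$ in Lemma \ref{lem:sub}, we get
$$
K^3\ge\chi+\frac{\chi+1}3+\frac12=\frac43\chi+\frac56 .
$$

Now let $\tau=0$, so that $\CR_2/\Sym^2\CR_1$ is a line bundle, of degree $e$. Let $\CS$ be generated by $\CR_1$ and $\CR_2$. By Lemma \ref{lem:sub}, $\theta:=K^3-\chi-\frac e2\ge0$. We have $\deg\CR_2=3\chi+e$ and $\deg\CS_3=7\chi+2e$. So \eqref{eq:RR} yields
\begin{equation}\label{eq:theta}
K^3-\frac43\chi=\frac23l_2+\frac43\theta,\qquad
\operatorname{length}(\CR_3/\CS_3)=2\theta+\sum\frac{b_i(r_i-2b_i)}{r_i}.
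\end{equation}

Assume that $\theta>0$. Then $\CS_3\ne\CR_3$, so $\theta\ge\frac13$ by Lemma \ref{lem:sub}. If some $r_i\ge3$, then $l_2\ge\frac13$. If not, then $2\theta$ is an integer, so $\theta\ge\frac12$. In both cases \eqref{eq:theta} gives $K^3\ge\frac43\chi+\frac23$.

Assume that $\theta=0$. By Lemma \ref{lem:sub}, $\CS$ is saturated in all degrees, so $\CS=\CR^+$. At $q\in B$, scale $z$ so that $z^2\in\CS_q\setminus t^2\CS_q$. Then $z^2$ is square-free, so $\CS_q[z]$ is normal and equals $\CR_q$. Thus $f$ is simple. Adjunction in the ambient $\PP(1,1,2,5)$-bundle gives $\deg\CR_5^-=\chi+e$. The coefficient of $y^5$ is a non-zero section of a line bundle of degree $5e-2(\chi+e)=N$, so $N\ge0$.
\end{proof}

\section{A special case: Hodge bundles with a trivial summand}\label{s:special}

We keep the notation of \S\ref{s:geometry}, with $B=\PP^1$ and with $(1,2)$-surfaces as fibres. This section proves the following.

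\begin{theorem}\label{thm:special}
Suppose that $X$ is of general type and that $\CR_1=\CO\oplus\CO(p+1)$, where $p=p_g(X)\ge3$. Then $\vol(X)\ge\frac43(p-2)$.
\end{theorem}

\subsection{Slopes of pluricanonical forms}
For $0\ne g\in R_n$, let $\sigma(g)$ be the largest integer $s$ such that $g$ lies in the $\kk$-span of $H^0(\CR_n(-n-s))$. Then $\sigma(gh)\ge\sigma(g)+\sigma(h)$, and each condition $\sigma\ge s$ defines a subspace of $R_n$. Let $x_0,x_1$ generate the two summands of $\CR_1$, so that $\sigma(x_0)=-1$ and $\sigma(x_1)=p$.

Let $F$ be a general fibre. Since $K_X$ is big, the restriction $H^0(n(K_X+F))\to H^0(nK_F)$ is surjective for $n\ge2$ by \cite[Theorem A]{Kaw}. Hence
\begin{equation}\label{eq:kaw}
\CR_n(-n)\text{ is globally generated, and }\sigma\ge0\text{ on }R_n,\qquad n\ge2 .
\end{equation}
In particular $K+\epsilon F$ is ample for every $\epsilon>0$.

Below, $v$ runs over the divisorial valuations of the geometric generic fibre. We write $v(g)$ for the value on the divisor of $g$, and $v(V)=\min_{g\in V}v(g)$ for a subspace $V\subset R_n$.

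\begin{lemma}\label{lem:nadel}
Let $n\ge2$. Let $V_i\subset R_{n_i}$ be non-zero subspaces on which $\sigma\ge s_i$, with $s_i\in\ZZ$. Let $\lambda_i\ge0$ be rational numbers with $\sum\lambda_in_i\le n-1$. If $g\in R_n$ satisfies
$$
A(v)+v(g)\ge\sum\lambda_iv(V_i)\quad\text{for all }v,
$$
then $\sigma(g)\ge\sum\lambda_is_i-1$.
\end{lemma}

\begin{proof}
By adding the free system $R_2$, with $s_i=0$, we may assume that $\sum\lambda_in_i=n-1$. On a log resolution $\pi\colon X'\to X$, write
$$
\pi^*(n_iK-(n_i+s_i)F)=M_i+Z_i,
$$
where $M_i$ is the free moving part. Then $v(Z_i)\le v(V_i)$ for horizontal $v$. Put $s=n-1+\sum\lambda_is_i$ and $s'=\lceil s\rceil-1$. For small $\epsilon>0$, put
$$
L=(n-1)\pi^*K-(1-\epsilon)\sum\lambda_iZ_i .
$$
Then
$$
L-s'\pi^*F\equiv(1-\epsilon)\sum\lambda_iM_i+\pi^*\big(\epsilon(n-1)K+((1-\epsilon)s-s')F\big)
$$
is nef and big. Let $\mathcal G\subset\CR_n$ be the direct image of $\CO_{X'}(K_{X'/\PP^1}+\lceil L\rceil)$. Kawamata--Viehweg vanishing gives $H^1(\mathcal G(-s'-2))=0$. So every summand of $\mathcal G$ has degree at least $\lceil s\rceil$. Finally $g\in\mathcal G\otimes\kk$, because $A(v)+v(g)>(1-\epsilon)\sum\lambda_iv(Z_i)$ for all $v$.
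\end{proof}

To a monomial $x_0^ix_1^jy^l$ of degree $n$ attach the point $(j/n,2l/n)$ of the standard triangle $\Delta$.

\begin{lemma}\label{lem:triangle}
Take a triangulation of $\Delta$ whose vertices are given by monomials $g$. Let $h$ be affine on each triangle, with $h(g)\le\sigma(g)/\deg g$ at the vertices. Then $\vol(X)$ is at least the mean value of $3\max\{h-1,0\}$ on $\Delta$.
\end{lemma}

\begin{proof}
A monomial lying over one of the triangles is a product of its vertices and of a monomial from a fixed finite set. So $\sigma\ge nh-O(1)$ on monomials of degree $n$, and likewise on their products with $z$. These elements give a basis of $R_n$ of size $\frac12n^2+O(n)$. For any basis, $h^0(nK_X)=h^0(\CR_n(-2n))\ge\sum\max\{\sigma(g)-n,0\}$.
\end{proof}

On a triangle with vertex values $h_1,h_2,h_3$, this mean value is
\begin{equation}\label{eq:mean}
\begin{cases}
h_1+h_2+h_3-3&\text{if all }h_i\ge1,\\
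h_2+h_3-3+\dfrac1{h_2h_3}&\text{if }h_1=0\text{ and }h_2,h_3\ge1 .
\end{cases}
\end{equation}

\subsection{Reduction to three types of singularity}
For the rest of the section we assume that $\vol(X)<\frac43(p-2)$, and we seek a contradiction.

\begin{lemma}\label{lem:first}
We have $\sigma\le p-2$ on $R_2\setminus x_1R_1$. Moreover, $y$ can be chosen so that $\varphi\equiv y^5\pmod{x_1}$.
\end{lemma}

\begin{proof}
Note that $\sigma\ge p-1$ on $x_1R_1$. If the first claim fails, then either $\sigma(x_0^2)\ge p-1$, or $\sigma(y)\ge p-1$ for a suitable choice of $y$. Lemma \ref{lem:triangle}, with vertex values $0,p,\frac{p-1}2$, gives
$$
\vol(X)\ge\frac{3p-7}2+\frac2{p(p-1)}\ge\frac43(p-2),
$$
a contradiction.

Let $C$ be the curve $x_1=0$ on the geometric generic fibre, and let $D$ be its reduced total transform on a log resolution. The condition $A(v)+v(g)\ge v(x_1)$ for all $v$ says that $g/x_1$ is a $2$-form with logarithmic poles along $D$. It is Galois invariant, so it defines a subspace of $R_2$, of dimension $2+p_a(D)$. By Lemma \ref{lem:nadel}, $\sigma\ge p-1$ on this subspace. Hence $p_a(D)=0$, and $C$ is rational with only unibranch points. Thus the quintic $\varphi(1,0,y)$ has no root of even multiplicity and just one root of odd multiplicity. It is therefore a fifth power.
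\end{proof}

By the lemma, $x_1R_1$ is spanned by the two largest summands of $\CR_2$. Write the other two as $\CO(b+2)\oplus\CO(c+2)$, where
$$
p-2\ge b\ge c\ge0 .
$$
Thus $\sigma(y)\le b$, and $c$ is the minimum of $\sigma$ on $R_2$.

\begin{lemma}\label{lem:bc}
We have $3(b+c)\le2p+1$ and $\sigma(z)\ge p+b+c$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:sub} to the algebra generated by $\CO(p+1)$ and these two summands. With \eqref{eq:vol}, it gives $\vol(X)\ge p-3+\frac{b+c}2$. This proves the first inequality.

Let $\mathcal E$ be the quotient of $\CR_2$ by its two largest summands. If the image of $x_0^2$ in $\mathcal E$ vanishes to order $m$ at $q$, then $x_0^2+x_1\ell\in t^m\CR_q$ for some $\ell\in R_1$. Clearing denominators shows that $m\le\tau_q$. So the torsion-free quotient of $\mathcal E$ by $x_0^2$ has degree at least $b+c+4-\tau$. On $\CR_2$ the map $\partial$ factors through this quotient. By Lemma \ref{lem:jac}, $\deg\CR_5^-\ge b+c+4+\chi=p+b+c+5$.
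\end{proof}

Let $P$ be the point $x_1=y=z=0$. The curve $C$ is smooth away from $P$. Hence
\begin{equation}\label{eq:away}
A(v)\ge v(x_1)\quad\text{if $v$ is not centred at $P$.}
\end{equation}
Near $P$ put $x_0=1$ and $x=x_1$, and write $\varphi=y^5+\sum_{j\ge1}a_{jl}x^jy^l$. Let
$$
\beta=\max\{(10-2l)/j : a_{jl}\ne0\}.
$$
The fibre has canonical singularities, so $\varphi$ has multiplicity at most $3$ at $P$. This leaves three cases:
\begin{itemize}
\item[(I)] $\beta>4$, or $\beta=4$ and $a_{21}\ne0$;
\item[(II)] $\beta=4$, $a_{21}=0$ and $a_{13}a_{30}\ne0$ (an $E_7$ point);
\item[(III)] $\beta=\frac{10}3$ and $a_{30}\neq0$ (an $E_8$ point).
\end{itemize}

\begin{lemma}\label{lem:disc}
Let $v$ be centred at $P$.
\begin{itemize}
\item[(1)] In case \textup{(I)}, $A(v)\ge v(x)-3m(v)$, where $m(v)=\min\{v(x)/\beta,\,v(y)/2\}$.
\item[(2)] In case \textup{(II)}, the following inequalities hold.
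$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{cll}
\textup{(a)}&A(v)+v(y)\ge\frac34v(x)&\quad(\frac12,\frac12,0)\\
\textup{(b)}&A(v)\ge\frac19v(z)&\quad(0,\frac35,\frac25)\\
\textup{(c)}&A(v)+v(y)\ge\frac23v(x)+\frac1{15}v(z)&\quad(\frac38,\frac58,0)\\
\textup{(d)}&A(v)+v(y)\ge\frac13v(x)+\frac13v(z)&\quad(0,1,0)\\
\textup{(e)}&A(v)+2v(y)\ge\frac9{10}v(x)+\frac7{10}v(y)&\quad(\frac45,\frac15,0)
\end{array}
$$
The triples on the right are used in the proof.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By the Hurwitz formula, $A(v)$ is the log discrepancy of $v$ for the pair $(\Aff^2,\frac12\operatorname{div}\varphi)$. Blow up the $(x,y)$-plane with weights $(\beta,2)$. Let $E$ be the exceptional curve, and let $D_x,D_\varphi$ be the strict transforms of $x=0$ and $\varphi=0$. Up to coefficients, the leading form $\varphi_0$ of $\varphi$ is one of
$$
y^5+x,\quad y(y^4+x),\quad y^2(y^3+x),\quad y^5+x^2,\quad y(y^4+a_{13}xy^2+a_{21}x^2).
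$$
It is prime to $x$ and has no triple factor. By inversion of adjunction in the orbifold charts, $E+D_x+\frac12D_\varphi$ is log canonical along $E$. The log discrepancy of $v$ for this boundary is $A(v)-v(x)+3m(v)$.

(2) Put $M=\min\{v(y^5),v(xy^3),v(x^3)\}$. Every other monomial of $\varphi$ has value greater than $M$. The three exponents are not collinear, so $\min\{v(\varphi),v(x\varphi_x),v(y\varphi_y)\}=M$. The canonical sheaf is generated by
$$
\frac{dx\wedge dy}z=\frac{2\,dx\wedge dz}{\varphi_y}=-\frac{2\,dy\wedge dz}{\varphi_x}.
$$
Comparing with logarithmic forms gives $A(v)\ge v(xyz)-M$. As $v(z)\ge M/2$, we get
$$
A(v)-\mu v(z)\ge v(x)+v(y)-\tfrac{1+\mu}2M\qquad(0\le\mu\le1).
$$
Each inequality follows on bounding $M$ by the convex combination of $v(y^5)$, $v(xy^3)$, $v(x^3)$ with the listed weights.
\end{proof}

\begin{cor}\label{cor:c0}
In cases \textup{(I)} and \textup{(II)}, we have $c=0$, $p\ge4$ and $b\ge\sigma(y)\ge\frac34p-1$.
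\end{cor}

\begin{proof}
By \eqref{eq:away} and Lemma \ref{lem:disc}, $A(v)+v(y)\ge\frac34v(x_1)$ for all $v$. Apply Lemma \ref{lem:nadel} to $\kk x_1$ and $R_2$, with weights $\frac34$ and $\frac18$. It gives $\sigma(y)\ge\frac34p+\frac c8-1$. If $c\ge1$, then $4b\ge3p-3$, so $3(b+c)\ge\frac{9p+3}4>2p+1$. This contradicts Lemma \ref{lem:bc}. Finally, $b\le p-2$ gives $p\ge4$.
\end{proof}

\subsection{Exclusion of case (I)}
We have $A(v)\ge(1-\frac3\beta)v(x_1)$ for all $v$. Lemma \ref{lem:nadel} gives $0=c\ge(1-\frac3\beta)p-1$. Hence
$$
\beta=p=4,\qquad b=\sigma(y)=2,\qquad \sigma(z)\ge6 .
$$
Let $w(g)$ denote the order at $P$ of $g\in R^+$ for the weights $w(x)=4$, $w(y)=2$.

Call $v$ \emph{extremal} if $A(v)=\frac14v(x_1)$. Such a $v$ has $v(x)=4m(v)=4A(v)$. It is therefore a log canonical place of the boundary $E+D_x+\frac12D_\varphi$ above, and it is not centred on $D_x$. So its centre is either $E$, or the point of $E$ given by a double factor of $\varphi_0$.

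\textbf{Step 1}. We claim that every homogeneous $g\in R$ satisfies
\begin{equation}\label{eq:rigid}
\sigma(g)\le\sup\{v(g)/A(v) : v\text{ extremal}\}.
\end{equation}
The supremum is finite, since the fibre is klt. Suppose that a rational number $\rho$ lies strictly between it and a larger $\sigma(g)$. Checking on a log resolution, we find that for small $\epsilon>0$
$$
A(v)\ge\tfrac14(1-\epsilon\rho)v(x_1)+\epsilon v(g)\quad\text{for all }v .
$$
Lemma \ref{lem:nadel} then gives $c\ge\epsilon(\sigma(g)-\rho)>0$, which is false. This proves the claim.

If $\varphi_0$ is reduced, then $v(z)=5A(v)$ for extremal $v$, contradicting $\sigma(z)\ge6$. So $\varphi_0=a_{21}y(x-\gamma y^2)^2$ with $\gamma\in\kk^*$. If the leading form of $g\in R^+$ is prime to $x-\gamma y^2$, then
\begin{equation}\label{eq:rigid2}
v(g)=w(g)A(v)\text{ for all extremal }v,\quad\text{and so}\quad\sigma(g)\le w(g).
\end{equation}

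\textbf{Step 2}. We describe $\CR_6^+$ to second order at $P$. By \eqref{eq:kaw}, there are $u\in H^0(\CR_2(-2))$ and $s\in H^0(\CR_3(-3))$ not vanishing at $P$. The space $H^0(\CR_2(-4))$ spans $x_1R_1+\kk y$. Choose in it a section $y_1\notin x_1R_1$.

Let $W^i\subset\CR_6^+$ be the subbundle on which $w\ge2i$. Generically,
\begin{gather*}
W^1=x_1R_5^++y_1R_4,\qquad W^2=x_1R_5^++y_1^2R_2,\\
W^3=x_1^2R_4+x_1y_1R_3+\kk y_1^3 .
\end{gather*}
By \eqref{eq:kaw}, $W^i(-6-2i)$ is globally generated for $0\le i\le3$. So for $i\le2$, a non-zero section of $(W^i/W^{i+1})(-7-2i)$ lifts to an element $g$ with $\sigma(g)>2i=w(g)$. By \eqref{eq:rigid2}, it follows that
$$
W^0/W^1=\CO(6),\qquad W^1/W^2=\CO(8),\qquad W^2/W^3=\CO(10)\oplus\CO(10+j)
$$
with $j\ge0$, and that the last summand is spanned by $x-\gamma y^2$ if $j>0$.

Put $\gamma'=\gamma$ if $j>0$. If $j=0$, the section $x_1su$ spans a summand, and we put $\gamma'=0$. In both cases the quotient of $W^2/W^3$ by the line spanned by $x-\gamma'y^2$ is $\CO(10)$.

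For $g\in R^+$ put $\bar g=g(1,\gamma'y^2,y)\in\kk[y]/(y^3)$, and let $\eta=\bar y_1/\bar u$. The sections $u^3,u^2y_1,uy_1^2$ generate the three line bundles $\CO(6),\CO(8),\CO(10)$ at every point. Therefore, for every $q\in\PP^1$,
\begin{equation}\label{eq:lattice}
\bar g/\bar u^3\in\Lambda_q:=\CO_{\PP^1,q}[\eta]/(\eta^3)\qquad\text{for all }g\in\CR^+_{6,q}.
\end{equation}

\textbf{Step 3}. We show that $\tau\ge2$. The product $x_0su$ gives a non-zero section of $(W^0/W^1)(-5)=\CO(1)$. Let $q$ be its zero. By \eqref{eq:lattice}, the elements
$$
\xi=\overline{x_0su}/\bar u^3=\xi_0+\xi_1\eta+\xi_2\eta^2,\qquad
\overline{x_1su}/\bar u^3=\zeta\eta^2,\qquad \bar s^2/\bar u^3
$$
lie in $\Lambda_q$, and $\ord_q\xi_0=1$. The last one is a unit, because $s^2$ generates $W^0/W^1$. Let $\epsilon$ be its inverse.

Write $Q=x_0^2-\kappa x_0x_1-\kappa'x_1^2=\alpha u+\alpha'y_1$ with coefficients in $\kk$. Dividing by $\bar u$ gives
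$$
\epsilon\xi^2-\kappa\,\epsilon\,\xi_0\zeta\,\eta^2=\alpha+\alpha'\eta .
$$
Thus $t^2\mid\alpha$ and $t\mid\alpha'$. If $t\mid\xi_1$, then $t^2\mid\alpha'$, so $Q\in t^2\CR_q$. If $\xi_1$ is a unit, the coefficient of $\eta^2$ shows that $\kappa$ has a pole, and we have $tQ\in t^2\CR_q$. In both cases $t^2\CR_q$ contains a quadratic form in $x_0,x_1$ with a coefficient of order at most $0$. Hence $\tau_q\ge2$.

\textbf{Step 4}. By Lemma \ref{lem:jac}, $\partial$ now raises $\sigma$ by at least $\chi+\tau-3\ge4$. Up to constants, $\partial^{2m}z=zG_m$, where $G_0=1$ and
$$
G_{m+1}=\tfrac12\varphi_{yy}G_m+\tfrac32\varphi_y(G_m)_y+\varphi\,(G_m)_{yy}.
$$
By induction $w(G_m)\ge6m$. Both $\varphi_0$ and $(\varphi_0)_y$ vanish on $x=\gamma y^2$. So on this curve the part of $G_m$ of weight $6m$ restricts to $(\frac12(\varphi_0)_{yy})^m\ne0$. By \eqref{eq:rigid} and \eqref{eq:rigid2},
$$
8m\le\sigma(zG_m)\le6m+O(1).
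$$
This is absurd for large $m$, and case (I) is excluded.

\subsection{Exclusion of case (II)}
Let $V=\kk z+\kk x_1^5$. Its only base point is $P$, and $\sigma\ge p+b$ on $V$. So, by \eqref{eq:away}, each of (b), (c), (d) in Lemma \ref{lem:disc} allows us to apply Lemma \ref{lem:nadel} to $\kk x_1$ and $V$.

From (b) we get $0=c\ge\frac{p+b}9-1$. Since $\frac34p-1\le b\le p-2$, this leaves $(p,b)=(4,2)$ or $(5,3)$. In the first case (c) gives $b\ge\frac83+\frac6{15}-1>2$, a contradiction.

Let $(p,b)=(5,3)$. Then (d) gives $\sigma(x_0y)\ge\frac53+\frac83-1$, so $\sigma(x_0y)\ge4$. Next apply Lemma \ref{lem:nadel} to $g=y^2$, using $\kk x_1$ and $\kk x_0y+\kk x_1^3$ with weights $\frac9{10}$ and $\frac7{10}$. The hypothesis holds at $P$ by (e). It holds at the other base point $x_0=x_1=0$, because the curves $x_0=0$ and $x_1=0$ cross normally there. We get $\sigma(y^2)\ge\frac{45+28}{10}-1$, so $\sigma(y^2)\ge7$.

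Cut $\Delta$ into the triangles $(x_0^2,x_1,x_0y)$ and $(x_1,x_0y,y^2)$. Their relative areas are $\frac23$ and $\frac13$, and we may take the vertex values $(0,5,\frac43)$ and $(5,\frac43,\frac74)$. By Lemma \ref{lem:triangle} and \eqref{eq:mean},
$$
\vol(X)\ge\frac23\Big(\frac{10}3+\frac3{20}\Big)+\frac13\cdot\frac{61}{12}=\frac{241}{60}>4=\frac43(p-2).
$$
This excludes case (II).

\subsection{Exclusion of case (III)}
We need a lemma on plane curves.

\begin{lemma}\label{lem:curve}
Let $\Gamma\subset\Aff^2_{\CC}$ be the curve
$$
y^5+u^7+\sum_{5i+7j<35}c_{ij}u^iy^j=0,
$$
where $c_{60}=c_{04}=c_{14}=0$ and some $c_{ij}\ne0$. Then $\CJ((\frac12-\epsilon)\Gamma)$ has colength at most one for small $\epsilon>0$.
\end{lemma}

\begin{proof}
The curve $\Gamma$ is integral. It has one place at infinity, where $u$ and $y$ have poles of orders $5$ and $7$. Its geometric genus and the $\delta$-invariants of its affine points add up to $12$. A line meets it in at most $7$ points, and a vertical line in $5$, counted with multiplicity.

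\textbf{Step 1}. Call a point of a reduced curve $D$ on a smooth surface \emph{bad} if $\frac12D$ is not log canonical there. A bad point is not a simple singularity. So it has multiplicity at least $4$, or it is a triple point with an infinitely near triple point. In particular its $\delta$-invariant is at least $6$.

If the $\delta$-invariant equals $6$, then $D$ has a branch of multiplicity at least $3$. Indeed, blow up once, with exceptional curve $E$ and strict transform $D'$. If the multiplicity is $4$, then $D'$ is smooth and $\frac12D'+E$ is not log canonical, so $(D'\cdot E)\ge3$ at some point. If the multiplicity is $3$, apply this to the bad quadruple point of $D'+E$. In the latter case $D$ is unibranch with multiplicities $3,3,1,\dots$, that is, a $(3,7)$-cusp.

\textbf{Step 2}. Suppose that $\Gamma$ has two bad points. Both have $\delta$-invariant $6$, and $\Gamma$ is parametrised by polynomials $u(s),y(s)$ of degrees $5,7$. We may assume that the two branches of multiplicity at least $3$ are at $s=0$ and $s=1$. Then $u'$ is a constant multiple of $s^2(s-1)^2$ and divides $y'$. So $dy/du$ is a polynomial of degree $2$.

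The line through the two points shows that they are not both quadruple. So one of them is a $(3,7)$-cusp. There $dy/du$ takes its value to order at least $3$, a contradiction.

\textbf{Step 3}. It remains to show that the multiplier ideal contains the maximal ideal of a bad point, which we move to the origin. Suppose that it does not. Let $m\in\{3,4,5\}$ be the multiplicity, and blow up. Then $\frac12\Gamma'+(\frac m2-2)E$ fails to be log canonical at some point $P'\in E$.

Let $m=5$. The tangent cone contains $y^5$, so after a change $y\mapsto y+\alpha u$ the point $P'$ is the direction $y=0$. The curve $\Gamma'$ has $\delta$-invariant at most $2$ at $P'$, and $\Gamma'+E$ is bad there. So $\Gamma'$ has a double point at $P'$ and an infinitely near double point on $E$. This means that $2i+3j\ge14$ for every monomial $u^iy^j$ of the equation. The equation is therefore $y^5+u^7+c_1u^4y^2+c_2uy^4$. With $y=uy_1$, the curve $\Gamma'+E$ has weighted leading form $u(u^2+c_1uy_1^2+c_2y_1^4)$. The blow-up with weights $(2,1)$ shows that it is bad only if this form is a cube, that is, if $c_1=c_2=0$. So the original equation has the form $(y-\alpha u-\alpha')^5+(u-\alpha'')^7$. This contradicts the hypotheses on the $c_{ij}$.

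Let $m=4$. Then $P'$ is a bad point of $\Gamma'$, with $\delta$-invariant exactly $6$. It is not quadruple, since the tangent line would then meet $\Gamma$ at least $8$ times. So it is a $(3,7)$-cusp. As $(\Gamma'\cdot E)=4$, the cusp is transversal to $E$. Thus $\Gamma$ has a branch with multiplicities $3,3,3$, and a second branch through the origin.

Let $m=3$. Then $P'$ is a triple point of $\Gamma'$, transversal to $E$. Blow it up. The new exceptional curve has coefficient $0$, so the strict transform of $\Gamma'$ again has a bad point. By Step 1, $\Gamma$ is unibranch with multiplicities $3,3,3,3$.

For $m=3$ and $m=4$ the origin has $\delta$-invariant $12$, so $\Gamma$ is rational. The tangent of the singular branch has contact at least $6$, so it is not vertical. After a linear change of coordinates,
$$
u=s^3U(s),\qquad y=s^6Y(s),\qquad U=1+as+a's^2,\quad a'\ne0,\quad\deg Y=1 .
$$
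The multiplicities $3,3,3$ give $Y\equiv\kappa U^2\pmod{s^3}$ with $\kappa\ne0$. Hence $a'=-a^2/2$ and $Y=\kappa(1+2as)$.

If $m=4$, the second branch gives a common root of $U$ and $Y$. But $U(-\frac1{2a})=\frac38$. If $m=3$, then $Y\equiv\kappa U^2+\kappa's^3U^3\pmod{s^6}$ for some $\kappa'$. The coefficients of $s^3$ and $s^4$ give $\kappa'=-2aa'\kappa$ and $a'=6a^2$. This contradicts $a'=-a^2/2\ne0$.
\end{proof}

Assume case (III), and use the chart $x_1=1$ with coordinate $u=x_0$. The generic fibre is $z^2=y^5+a_{30}u^7+\sum_{5i+7j<35}c_{ij}u^iy^j$, with coefficients in $\kk$. Scaling $u,y,z$ by $a_{30}^{-3},a_{30}^{-4},a_{30}^{-10}$ makes $a_{30}=1$. Adding a linear function of $u$ to $y$, and then a constant to $u$, makes $c_{04}=c_{14}=c_{60}=0$. Some $c_{ij}$ is non-zero, since the fibre is canonical.

Put $\omega_1=du\wedge dy/z$ and $\omega_0=u\omega_1$. Then $\omega_1$ spans $\kk x_1$, and $\omega_0$ is a rational section of $\mathcal L=\CR_1/\CO(p+1)\simeq\CO$. For $q\in\PP^1$ put
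$$
\ell_q=\min_{i,j}\frac{\ord_qc_{ij}}{70-10i-14j}\in\QQ .
$$
Since a rational function has degree zero, $\sum_q\ell_q\le0$.

\begin{lemma}\label{lem:regular}
The section $t^{\lfloor\ell_q\rfloor}\omega_0$ of $\mathcal L$ is regular at $q$.
\end{lemma}

\begin{proof}
Write $\ell=\ell_q$. Make a base change $t=s^r$ with $r\ell\in\ZZ$, and let $\CO'$ be the new local ring. Substitute
$$
u=t^{10\ell}u',\qquad y=t^{14\ell}y',\qquad z=t^{35\ell}z' .
$$
We get a Gorenstein hypersurface $W\colon z'^2=\varphi'$ in $\PP(1,1,2,5)_{\CO'}$. In the affine chart, its central fibre is branched over a curve $\Gamma$ as in Lemma \ref{lem:curve}. Along $x_1=0$ that fibre has only an $E_8$ point, so $W$ is canonical there.

Let $H$ be the divisor $s=0$ in $\Aff^2_{\CO'}$, and let $\CJ=\CJ(\frac12\operatorname{div}\varphi')$. The generic fibre of $W$ is canonical. So $\CJ$ is trivial off $H$, and for small $\epsilon$ it contains $\CJ((\frac12-\epsilon)\operatorname{div}\varphi'+\frac12H)$. The restriction of the latter ideal to $H$ contains $\CJ((\frac12-\epsilon)\Gamma)$, by the restriction theorem \cite[\S9.5.A]{Laz}. By Lemma \ref{lem:curve} and Nakayama's lemma, $\CO'[u',y']/\CJ$ is generated by $1$ over $\CO'$. Hence $u'-\psi\in\CJ$ for some $\psi\in\CO'$.

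It follows that the $3$-form
$$
(u'-\psi)\frac{du'\wedge dy'}{z'}\wedge ds=t^\ell(\omega_0-t^{10\ell}\psi\,\omega_1)\wedge ds
$$
is regular on a resolution of $W$. Since $dt=rt^{1-1/r}ds$ and $\lfloor\ell\rfloor+1-\frac1r\ge\ell$, the form $t^{\lfloor\ell\rfloor}(\omega_0-t^{10\ell}\psi\,\omega_1)\wedge dt$ is regular too. Its average over the Galois group is regular on a resolution of $X$ over $q$. The image of this average in $\mathcal L$ is $t^{\lfloor\ell\rfloor}\omega_0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:special}]
By Lemma \ref{lem:regular},
$$
0=\deg\mathcal L\ge-\sum\lfloor\ell_q\rfloor\ge-\sum\ell_q\ge0 .
$$
So $\sum\ell_q\,q$ is an integral divisor of degree zero, hence the divisor of a rational function. Rescaling $u,y,z$ by powers of this function makes every $\ell_q$ zero. The $c_{ij}$ are then constant, and $X$ is birational to the product of a surface and $\PP^1$. This is impossible, as $X$ is of general type. All three cases are now excluded.
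\end{proof}

\section{Threefolds on the first ten Noether lines}

\subsection{Classification}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Put $p=p_g(X)\ge3$. In case (1), the canonical model is a simply connected weighted complete intersection by \cite[\S1.2]{CHJ}, and the last assertion follows. So assume that (1) does not hold. Let $f\colon X_0\to B$ be the relative canonical model of the fibration in Proposition \ref{prop:model}. We use the notation of \S\ref{s:geometry} for $f$.

\textbf{Step 1}. The bundle $\CR_1$ is nef by Fujita's theorem. So $\chi\ge0$ and $p\le\chi+2g(B)$. By Corollary \ref{cor:11} and Theorem \ref{thm:gap}, $K^3\ge\frac43\chi$. If $g(B)\ge1$, then \eqref{eq:vol} gives $K_X^3\ge\frac43(p-2)$, contrary to the hypothesis. Hence $B=\PP^1$. If the fibres are $(1,1)$-surfaces, then $\chi=p+1$ and $K_X^3\ge2p-4$, again a contradiction.

So the fibres are $(1,2)$-surfaces. Write $\CR_1=\CO(d_0)\oplus\CO(d_1)$ with $d_0\le d_1$. By Theorem \ref{thm:special}, $d_0\ge1$, and so $\chi=p+2$. By \eqref{eq:vol}, $K^3<\frac43\chi+\frac23$. Theorem \ref{thm:gap} now shows that $f$ is simple, with
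$$
0\le N=3e-2p-4\le3 .
$$
In particular $4\le e\le p+2$.

The base and the general fibre are regular, so $h^1(\CO_X)=0$ and $h^2(\CO_X)=h^1(\CR_1(-2))=0$. The general fibre is simply connected, and the base point of its canonical pencil gives a section. So a resolution of $X_0$ is simply connected, as in \cite{HZ}. The same holds for $X$ by \cite[Theorem 1.1]{Tak}.

\textbf{Step 2}. Suppose that $d_0\ge2$. Then $\CR_2(-4)$ is an extension of $\CO(e-4)$ by $\Sym^2(\CR_1(-2))$, so it is globally generated. Since $f$ is simple, $|2K_{X_0}|$ is free. Hence $K_X^3=K^3-6=\chi+\frac e2-6$ and $\delta(X)=\frac N6$. This is (2).

\textbf{Step 3}. Suppose that $d_0=1$, so $d_1=p+1$. We claim that $\CR_2\to\CO(e)$ splits. The bundle $x_1\CR_1$ is $\CO(p+2)\oplus\CO(2p+2)$, and $e\le p+2$. So it suffices to split
$$
0\to\CO(2)\to\mathcal E=\CR_2/x_1\CR_1\to\CO(e)\to0 .
$$
Modulo $x_1$, the equation of $X_0$ gives a non-zero map $\CO(5e-N)\to\Sym^5\mathcal E$. As $N<5$, the bundle $\mathcal E$ has a summand of degree at least $e>2$. This summand splits the sequence.

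Thus $X_0$ is of type $(p,e)$. Its generic fibre is canonical at $x_1=y=0$, so $a_{jl}\ne0$ in \eqref{eq:type} for some $j+l\le3$. Since $0<e-2\le p$, the largest of the corresponding degrees is $\deg a_{30}=p-2e+6$. Hence $2p+4\le3e$ and $2e\le p+6$.

Each $\CR_n$ is a direct sum of line bundles spanned by monomials, so the count in Lemma \ref{lem:triangle} is exact. The vertex values are $0,p,\frac{e-2}2$, and \eqref{eq:mean} gives
$$
\vol(X_0)=p+\frac e2-4+\frac2{p(e-2)} .
$$
The solutions of the two inequalities with $p\ge3$ are as follows.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc|cc}
p&4&5&6&7&8&10&3&4\\
e&4&5&6&6&7&8&4&5\\ \hline
\vol&\frac94&\frac{109}{30}&\frac{61}{12}&\frac{85}{14}&\frac{151}{20}&\frac{301}{30}&\frac43&\frac83\\
\delta&\frac14&\frac3{10}&\frac5{12}&\frac1{14}&\frac{13}{60}&\frac1{30}&\frac23&\frac23
\end{array}
\end{equation}
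The last two are excluded by $\delta(X)<\frac23$. This is (3).
\end{proof}

\subsection{Examples}
For completeness we check that every entry occurs; compare \cite{CP,CHPZ}. For each pair $(p,e)$ in \eqref{eq:table}, consider
$$
z^2=a_{05}\,y^5+a_{30}\,x_0^7x_1^3+a_{10,0}\,x_1^{10}
$$
in $\mathbb F(p,e)$. The three coefficients have non-negative degrees, and we choose them with square-free product. Away from the section $x_1=y=z=0$, the only singularities are of type $\frac12(1,1,1)$. Along that section the local equation is
$$
z^2=y^5+x^3,\qquad z^2=ty^5+x^3\qquad\text{or}\qquad z^2=y^5+tx^3 .
$$
These are canonical by the Newton polyhedron criterion, as $\frac12+\frac13+\frac15>1$. By adjunction the relative canonical sheaf is $\CO(1)$. So the invariants are those in \eqref{eq:table}.

Next let $p\ge4$ and $0\le N\le3$, with $N\equiv p+2\pmod 3$. Put $e=\frac13(2p+4+N)$. Take the $\PP(1,1,2,5)$-bundle whose coordinates have degrees
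$$
\lfloor p/2\rfloor+1,\qquad \lceil p/2\rceil+1,\qquad e,\qquad p+e+2 .
$$
In an equation $z^2=\varphi$, the coefficients of $x_0^{10}$, $x_1^{10}$ and $y^5$ have non-negative degrees. By Bertini's theorem, a general such hypersurface has only $\frac12(1,1,1)$ points. As in Step 2 above, its canonical class is nef, $p_g=p$ and $\delta=\frac N6$. Finally, a general hypersurface of degree $12$ in $\PP(1,1,1,2,6)$ has $p_g=3$ and $K^3=1$.

\begin{proof}[Proof of Theorem \ref{thm:main1}]
The first assertion follows from Theorem \ref{thm:main2} and \eqref{eq:table}. In cases (1) and (2) of that theorem, $6\delta=6K_X^3-8p_g+20$ lies in $\{0,1,2,3\}$ and is congruent to $p_g+2$ modulo $3$. So every $3$-fold with $\delta<\frac23$ appears in the table of Theorem \ref{thm:main1}. The examples above realise all its entries, and also the value $\delta=\frac23$.
\end{proof}

\end{document}
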